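\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{indentfirst}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\m}{\mathfrak m}
\newcommand{\q}{\mathfrak q}
\newcommand{\p}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\DeclareMathOperator{\Soc}{Soc}

\begin{document}
\title{An Elementary Proof of the Eventual Constancy of the Index of Reducibility in Generalized Cohen-Macaulay Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of N. T. Cuong and H. L. Truong: for a generalized Cohen-Macaulay module over a Noetherian local ring $(R,\m)$, all parameter ideals $\q$ inside a suitable power of $\m$ have the same index of reducibility. The proof consists of one formula on \v Cech cocycles and Pascal's rule, and it gives the explicit power found by Cuong and P. H. Quy. The same formula leads to a direct proof of the equality $I^2=\q I$, where $I=\q:_R\m$.
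\vspace{.2cm}\\
{\it Key words:} index of reducibility, socle, generalized Cohen-Macaulay module, \v Cech complex.\\
{\it AMS Classification:} Primary 13D45, Secondary 13H10.
\end{abstract}

\section{Introduction}

Let $(R,\m)$ be a commutative Noetherian local ring and $M$ a finitely generated $R$-module of dimension $d$. For an $R$-module $L$, write $\Soc(L)=0:_L\m$ and $s(L)=\dim_{R/\m}\Soc(L)$. If $\q$ is a parameter ideal of $M$, its index of reducibility $N(\q;M)$ counts the components in an irredundant decomposition of $\q M$ into irreducible submodules. Equivalently,
$$N(\q;M)=s(M/\q M).$$
One calls $M$ generalized Cohen-Macaulay when the local cohomology modules $H^i_\m(M)$ with $i<d$ have finite length.

D. G. Northcott \cite{N} showed that $N(\q;R)$ does not depend on $\q$ if $R$ is Cohen-Macaulay. For generalized Cohen-Macaulay modules the index may vary, but it is bounded, by a theorem of S. Goto and N. Suzuki \cite{GSu}. Goto and H. Sakurai \cite{GSa} found that in a Buchsbaum ring it becomes constant once $\q$ lies in a high power of $\m$. This led M. Rogers \cite{R} to ask: {\it is the same true in the generalized Cohen-Macaulay case?} After partial results in \cite{R,LR}, the question was settled by N. T. Cuong and H. L. Truong \cite[Theorem 1.1]{CT}. Our aim is a simpler proof of their theorem, which we state with the exponent obtained later by Cuong and P. H. Quy \cite[Corollary 4.3]{CQ}.

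\begin{theorem}\label{main}
Let $M$ be a generalized Cohen-Macaulay $R$-module of dimension $d$, and choose $n_0\ge1$ with $\m^{n_0}H^i_\m(M)=0$ for all $i<d$. Then every parameter ideal $\q\subseteq\m^{2n_0}$ of $M$ satisfies
$$N(\q;M)=\sum_{i=0}^d\binom di s(H^i_\m(M)).$$
\end{theorem}

Goto and Sakurai also studied the equality $I^2=\q I$ for $I=\q:_R\m$. They proved it for parameter ideals in a high power of $\m$ in Buchsbaum rings of multiplicity $e(R)>1$, and asked: {\it does it extend to generalized Cohen-Macaulay rings?} The answer is \cite[Theorem 1.2]{CT}, which we also reprove.

\begin{theorem}\label{second}
Let $R$ be a generalized Cohen-Macaulay ring of dimension $d\ge1$, with $e(R)>1$ if $d=1$. For all large $n$ and all parameter ideals $\q\subseteq\m^n$, the ideal $I=\q:_R\m$ satisfies $I^2=\q I$.
\end{theorem}

The two earlier proofs of Theorem \ref{main} deduce it by induction from the equality
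$$s(H^i_\m(M/xM))=s(H^i_\m(M))+s(H^{i+1}_\m(M))$$
for suitable parameters $x$ and $i<d$, and so does ours. The difficulty lies in this equality. In \cite{CT} it requires uniform estimates based on the Artin-Rees lemma and on Vasconcelos' bound for reduction numbers, together with results of \cite{GSu,GSa} on Koszul cohomology. The simplest proof known to us is that of Cuong and Quy \cite{CQ}, who obtain the equality from a splitting theorem. They write $x=\sum a_jb_j$ and treat a single product by a diagram chase. To pass to the sum, they prove that the associated classes in $\mathrm{Ext}^1$ are additive in $x$, with a further argument for $i=d-1$. These classes are defined only for filter regular elements, so they also need a prime avoidance lemma which makes every product and every partial sum filter regular.

We keep from \cite{CQ} the splitting statement, the idea of writing $x=\sum a_jb_j$, and the final induction. Our contribution is to write the splitting down. On the \v Cech complex it is
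$$z\longmapsto \sum_j a_jc_j,\qquad\text{where }\ \partial c_j=b_jz.$$
This has the familiar shape of a Massey product, and its indeterminacy vanishes because the $a_j$ annihilate $H^i_\m(M)$. The formula works for any expression $x=\sum a_jb_j$ with $a_j,b_j\in\m^{n_0}$, and for all $i<d$ at once. Extension classes, their additivity, the prime avoidance lemma and the separate top degree are therefore no longer needed.

Section 2 fixes notation and collects three easy lemmata, of which only the first is used for Theorem \ref{main}. The splitting is constructed in Section 3, and both theorems are deduced in Section 4.

\section{Notation and three lemmata}

Fix generators $y_1,\ldots,y_r$ of $\m$. We denote by $(C(M),\partial)$ the \v Cech complex
$$C^0(M)=M,\qquad C^p(M)=\bigoplus_{i_1<\cdots<i_p}M_{y_{i_1}\cdots y_{i_p}}.$$
It is an exact functor of $M$, and its cohomology modules are the $H^i_\m(M)$ \cite[Chapter 5]{BS}. The class of a cocycle $z$ is written $[z]$. For $x\in\m$, the image of $c\in C(M)$ in $C(M/xM)=C(M)/xC(M)$ is written $\bar c$.

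We need just one basic property of a generalized Cohen-Macaulay module $M$: each associated prime $\p\ne\m$ of $M$ has $\dim R/\p=d$ (see \cite{CST} or \cite[Section 9.5]{BS}). A member of a system of parameters lies in no such prime, so
\begin{equation}\label{filter}
\ell(0:_Mx)<\infty\quad\text{for every parameter element $x$ of $M$.}
\end{equation}

The first lemma is the usual long exact sequence, with its connecting map spelled out.

\begin{lem}\label{les}
Let $x\in\m$ with $\ell(0:_Mx)<\infty$. For each $i\ge0$ there is an exact sequence
$$H^i_\m(M)\xrightarrow{\ x\ }H^i_\m(M)\xrightarrow{\ \pi\ }H^i_\m(M/xM)\xrightarrow{\ \delta\ }H^{i+1}_\m(M),$$
in which $\delta[\bar c]=[z]$ whenever $c\in C^i(M)$, $z\in C^{i+1}(M)$ and $\partial c=xz$.
\end{lem}

\begin{proof}
Put $W=0:_Mx$. As $W$ has finite length, $C^p(M/W)=C^p(M)$ for $p\ge1$, and $H^p_\m(M)\to H^p_\m(M/W)$ is surjective for $p=0$ and bijective for $p\ge1$. Now take the cohomology sequence of
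\[0\to C(M/W)\xrightarrow{\ x\ }C(M)\to C(M/xM)\to0.\qedhere\]
\end{proof}

The next two lemmata serve only for Theorem \ref{second}. The first is a variant of \cite[Lemma 2.3]{CT}, and the case $e(R)>1$ of the second is contained in \cite[Proposition 2.3]{GSa}.

\begin{lem}\label{AR}
Given $k\ge1$, we have $\m^n:_R\m\subseteq\m^k+\Soc(R)$ for all large $n$.
\end{lem}

\begin{proof}
The map $\varphi:R\to R^r$, $u\mapsto(y_1u,\ldots,y_ru)$, has kernel $\Soc(R)$. By the Artin-Rees lemma, $\varphi(R)\cap\m^nR^r\subseteq\varphi(\m^k)$ for large $n$. Take inverse images under $\varphi$.
\end{proof}

\begin{lem}\label{mI}
Let $d=\dim R\ge1$, with $e(R)>1$ if $d=1$. If $\q=(x_1,\ldots,x_d)\subseteq\m^2$ is a parameter ideal and $I=\q:_R\m$, then $\m I=\m\q$.
\end{lem}

\begin{proof}
Suppose that $tu\notin\m\q$ for some $t\in\m$ and $u\in I$. After renumbering, $\q=(tu,x_2,\ldots,x_d)$. In the one-dimensional ring $A=R/(x_2,\ldots,x_d)$ we have $\m uA\subseteq\q A=tuA$, and therefore $\m A=tA+(0:_Au)$. Moreover $0:_Au\subseteq0:_A\q\subseteq H^0_\m(A)$. So the maximal ideal of $A/H^0_\m(A)$ is principal, and $e(A)=1$. But factoring out $d-1$ parameters that lie in $\m^2$ gives $e(A)\ge2^{d-1}e(R)$ by \cite[Theorem 14.9]{M}. The right side exceeds $1$, a contradiction.
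\end{proof}

\section{The socles of the local cohomology of $M/xM$}

The following is a version of the splitting theorem \cite[Theorem 1.1]{CQ}. Its proof is the main point of this paper.

\begin{theorem}\label{key}
Let $i\ge0$, let $\fa\subseteq\m$ be an ideal with $\fa H^i_\m(M)=0$, and let $x\in\fa^2$ with $\ell(0:_Mx)<\infty$. Then
\begin{enumerate}
\item[\rm(i)] $s(H^i_\m(M/xM))=s(H^i_\m(M))+s(H^{i+1}_\m(M))$;
\item[\rm(ii)] if also $\fa H^{i+1}_\m(M)=0$, then $H^i_\m(M/xM)\cong H^i_\m(M)\oplus H^{i+1}_\m(M)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $x=\sum_ja_jb_j$ with $a_j,b_j\in\fa$, and put $V=0:_{H^{i+1}_\m(M)}\fa$. Let $z\in C^{i+1}(M)$ be a cocycle with $[z]\in V$. Each $b_jz$ is a coboundary, say $b_jz=\partial c_j$. Set
$$c=\sum_ja_jc_j,\qquad\text{so that}\qquad\partial c=xz .$$
Thus $\bar c$ is a cocycle of $C(M/xM)$, and $\delta[\bar c]=[z]$ by Lemma \ref{les}.

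Another choice of the $c_j$ changes each of them by a cocycle. It then changes $c$ by a coboundary, because $a_jH^i_\m(M)=0$. Hence $[\bar c]$ depends only on $z$, and it does so linearly, as the equations $\partial c_j=b_jz$ are linear. If $z=\partial w$, we may choose $c_j=b_jw$, which gives $c=xw$ and $\bar c=0$. We have therefore defined a homomorphism
$$\sigma:V\to H^i_\m(M/xM),\quad [z]\mapsto[\bar c],\qquad\text{with }\ \delta\sigma=\mathrm{id}_V.$$

Since $xH^i_\m(M)=0$, the map $\pi$ of Lemma \ref{les} is injective. Consequently
$$\delta^{-1}(V)=\pi(H^i_\m(M))\oplus\sigma(V)\cong H^i_\m(M)\oplus V.$$
As $\fa\subseteq\m$, the submodule $V$ contains the socle of $H^{i+1}_\m(M)$, and hence $\delta^{-1}(V)$ contains the socle of $H^i_\m(M/xM)$. Taking socles gives (i). In case (ii), $V=H^{i+1}_\m(M)$ and $\delta^{-1}(V)=H^i_\m(M/xM)$.
\end{proof}

\section{Proofs of the main theorems}

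\begin{proof}[Proof of Theorem \ref{main}]
We use induction on $d$. For $d=0$ we have $M/\q M=M=H^0_\m(M)$, and there is nothing to prove. Let $d\ge1$ and $\q=(x_1,\ldots,x_d)$. Put $M'=M/x_1M$ and $s_i=s(H^i_\m(M))$.

By \eqref{filter}, Theorem \ref{key} applies to $\fa=\m^{n_0}$, $x=x_1$ and every $i<d$. Part (ii) shows that $M'$ is generalized Cohen-Macaulay of dimension $d-1$, with $\m^{n_0}H^i_\m(M')=0$ for $i<d-1$. The inductive hypothesis for $M'$ and $(x_2,\ldots,x_d)$, followed by part (i) and Pascal's rule, gives
\begin{align*}
s(M/\q M)&=\sum_{i=0}^{d-1}\binom{d-1}{i}s(H^i_\m(M'))\\
&=\sum_{i=0}^{d-1}\binom{d-1}{i}(s_i+s_{i+1})=\sum_{i=0}^d\binom di s_i.\qedhere
\end{align*}
\end{proof}

For the second theorem we use the same formula, with the equations $b_jz=\partial c_j$ replaced by expressions of $b_ju$ in terms of the parameters.

\begin{proof}[Proof of Theorem \ref{second}]
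Choose $n_0$ as in Theorem \ref{main} for $M=R$, and put $\fa=\m^{n_0}$. By Lemma \ref{AR}, every large $n\ge2n_0$ satisfies $\m^n:_R\m\subseteq\fa\m+\Soc(R)$. Let $\q=(x_1,\ldots,x_d)\subseteq\m^n$ be a parameter ideal. We first observe that
\begin{equation}\label{relation}
\sum_i f_ix_i=0\ \text{ with } f_i\in R\quad\Longrightarrow\quad\fa f_i\subseteq\q\ \text{ for all } i.
\end{equation}
Indeed, fix $i$ and let $A=R/(x_j:j\ne i)$. Applying Theorem \ref{key}(ii) to the $d-1$ parameters $x_j$ in turn, as in the preceding proof, we get $\fa H^0_\m(A)=0$. The image of $f_i$ lies in $0:_Ax_i=0:_A\q\subseteq H^0_\m(A)$, and \eqref{relation} follows.

Let $u,v\in I$. We must show that $uv\in\q I$. Since $\q\subseteq\m^2$, we have $I\subseteq\m$, so $u$ annihilates $\Soc(R)$. Also $\Soc(R)\subseteq I\subseteq\fa\m+\Soc(R)$. Subtracting an element of $\Soc(R)$ from $v$, we may thus assume that $v=\sum_ja_jb_j$ with $a_j\in\fa$ and $b_j\in\m$. Write $b_ju=\sum_ic_{ji}x_i$ and set
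$$c_i=\sum_ja_jc_{ji},\qquad\text{so that}\qquad uv=\sum_ic_ix_i.$$
It remains to check that each $c_i$ lies in $I$. Let $t\in\m$. By Lemma \ref{mI} we can write $tu=\sum_ig_ix_i$ with $g_i\in\m$. For each $j$,
$$\sum_i(tc_{ji}-b_jg_i)x_i=tb_ju-b_jtu=0,$$
so $a_j(tc_{ji}-b_jg_i)\in\q$ by \eqref{relation}. Summing over $j$ gives $tc_i-vg_i\in\q$. As $vg_i\in\m I\subseteq\q$, we conclude that $tc_i\in\q$. Hence $c_i\in I$.
\end{proof}

We also recover the count of generators of $I$ given in \cite{CT} for $e(R)>1$.

\begin{cor}
Let $R$ be as in Theorem \ref{second}, and choose $n_0$ as in Theorem \ref{main} for $M=R$. For each parameter ideal $\q\subseteq\m^{2n_0}$, the minimal number of generators of $I=\q:_R\m$ is
$$d+\sum_{i=0}^d\binom di s(H^i_\m(R)).$$
\end{cor}

\begin{proof}
By Lemma \ref{mI}, $\ell(I/\m I)=\ell(\q/\m\q)+\ell(I/\q)=d+N(\q;R)$. Now apply Theorem \ref{main}.
\end{proof}

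\begin{thebibliography}{99}

\bibitem{BS} M. P. Brodmann and R. Y. Sharp, {\it Local cohomology: an algebraic introduction with geometric applications}, Cambridge University Press, 1998.

\bibitem{CQ} N. T. Cuong and P. H. Quy, A splitting theorem for local cohomology and its applications, {\it J. Algebra} {\bf 331} (2011), 512--522; arXiv:1009.3531.

\bibitem{CST} N. T. Cuong, P. Schenzel and N. V. Trung, Verallgemeinerte Cohen-Macaulay-Moduln, {\it Math. Nachr.} {\bf 85} (1978), 57--73.

\bibitem{CT} N. T. Cuong and H. L. Truong, Asymptotic behavior of parameter ideals in generalized Cohen-Macaulay modules, {\it J. Algebra} {\bf 320} (2008), 158--168; arXiv:0709.1537.

\bibitem{GSa} S. Goto and H. Sakurai, The equality $I^2=QI$ in Buchsbaum rings, {\it Rend. Sem. Mat. Univ. Padova} {\bf 110} (2003), 25--56.

\bibitem{GSu} S. Goto and N. Suzuki, Index of reducibility of parameter ideals in a local ring, {\it J. Algebra} {\bf 87} (1984), 53--88.

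\bibitem{LR} J. C. Liu and M. W. Rogers, The index of reducibility of parameter ideals and mostly zero finite local cohomologies, arXiv:math/0510322.

\bibitem{M} H. Matsumura, {\it Commutative ring theory}, Cambridge University Press, 1986.

\bibitem{N} D. G. Northcott, On irreducible ideals in local rings, {\it J. London Math. Soc.} {\bf 32} (1957), 82--88.

\bibitem{R} M. W. Rogers, The index of reducibility of parameter ideals in low dimension, {\it J. Algebra} {\bf 278} (2004), 571--584.

\end{thebibliography}
\end{document}
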